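# Clique achievement games are undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two players alternately color edges of a complete graph, and the first to own a clique $K_t$ wins. We prove that for every sufficiently large fixed $t$, no algorithm determines the winner from a given finite position on the infinite complete graph. The positions won by the first player form a $\Sigma_1$-complete set. It is also undecidable who wins on all sufficiently large finite complete graphs, and the length of a forced win has no computable bound. We further construct color-symmetric positions that the first player wins on every large finite board but only draws on the infinite one.

## 1 Introduction and overview

Red and Green take turns coloring the edges of a complete graph, and whoever first owns a triangle wins. With five or more vertices, Red wins in a few moves. Now replace the triangle by $K_t$. On a large finite board Red still wins, because Ramsey's theorem excludes a tie and strategy stealing excludes a win for Green. This argument does not tell Red how to play. It also fails on the infinite board, where Green might postpone the end forever.

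One would like a method that says who wins from any given position. Slany [15] proved that this problem is PSPACE-complete when the board is an arbitrary graph, and conjectured that it is tractable on complete graphs. We show that when the complete board is infinite, or is only specified to be large enough, there is no such method, even for one fixed clique.

Section 2 reviews earlier work, and Section 3 defines the games. The results are stated in Section 4 and proved in Section 5. Section 6 lists a further consequence and some open problems.

## 2 Preliminaries and related work

Clique achievement games go back to Erdős and Selfridge [8]. Beck [2] asked whether the first player can build $K_t$ first on the empty infinite board. Bowler and Gut [3] proved that he can for $t=4$. The question is open for every $t\ge5$.

Hefetz, Kusch, Narins, Pokrovskiy, Requilé and Sarid [11] found a 5-uniform hypergraph for which the infinite game is a draw. Later examples are 4-uniform [5], 3-uniform [4], or use two disjoint boards [1, 5]. These targets have a vertex of degree two, which allows a player to threaten an immediate win at one new vertex after another. Our Theorem 4 adapts this idea. It cannot be used directly for $K_t$ with $t\ge4$, since the first edge at a new vertex never threatens an immediate win.

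For finite boards, PSPACE-completeness is known for Maker–Breaker games with certain fixed targets on arbitrary graphs [6], and for achievement games on 4-uniform hypergraphs [10]. For infinite boards, the two-player Domino game is undecidable [12], and counter machines have been embedded in infinite chess [16]. We know of no earlier undecidability result for the clique game.

Our reduction distinguishes *legitimate* play from deviations that can be punished. This technique comes from Even and Tarjan [9] and Schaefer [14], and is also used in [15]. To exclude unintended cliques we use a random coloring in the manner of Erdős [7].

A *counter machine* has finitely many states, a finite set $C$ of counters, and finitely many transitions between states. A transition does one of four things: it increments a counter, decrements a positive counter, verifies that a counter is zero, or skips. Exactly one transition is enabled in each configuration, except in the halting state, where none is.

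**Theorem 1 (Minsky [13]).** *There is a counter machine $M$, with a counter $c_0$, for which the following set $H$ is $\Sigma_1$-complete: the set of $x\ge1$ such that $M$ halts when started with $x$ in $c_0$ and zero in all other counters.*

We fix $M$ and $H$. By adding states and skips, we may assume that no transition is a loop, that every increment is followed by a skip, and that some transition $\sigma_0$ ends in the initial state.

## 3 Definitions of the games

**Definition 3.1.** A *position* is a pair $P=(E^r,E^g)$ of disjoint finite sets of red and green edges with no monochromatic $K_t$. All other edges are *free*. The position is *symmetric* if some permutation of its vertices exchanges $E^r$ and $E^g$.

**Definition 3.2.** Let $G$ be a finite complete graph $K_n$ or the countably infinite complete graph $K_\omega$, and let $P$ be a position in $G$. In $\mathrm{Achieve}(G,K_t,P)$, Red and Green alternately color one free edge, starting with Red. The first to complete a $K_t$ in his own color wins.

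We say that a player *wins the game* if he has a winning strategy. A game on $K_\omega$ that neither player wins is a *draw*.

## 4 Main results

**Theorem 2.** *For every sufficiently large $t$ there is a computable sequence of positions $P_1,P_2,\dots$, each with equally many red and green edges, such that:*

1. *If $x\in H$, then Red wins $\mathrm{Achieve}(G,K_t,P_x)$ for $G=K_\omega$ and for all sufficiently large $G=K_n$.*
2. *If $x\notin H$, then the game is a draw on $K_\omega$, and Green wins it on every $K_n$ that contains $P_x$.*

**Corollary 3.** *Fix a sufficiently large $t$. On $K_\omega$, the positions won by Red form a $\Sigma_1$-complete set and the drawn positions form a $\Pi_1$-complete set. The number of moves that Red needs from a won position is not bounded by any computable function of its size. It is also undecidable whether Red wins a given position on all sufficiently large $K_n$.*

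The empty board is symmetric, and this is the only property of it that strategy stealing uses. The next theorem shows that, for cliques, symmetry does not guarantee a win in bounded time.

**Theorem 4.** *For every sufficiently large $t$ there is a symmetric position $Q$ such that $\mathrm{Achieve}(K_\omega,K_t,Q)$ is a draw. For all sufficiently large $n$, Red wins $\mathrm{Achieve}(K_n,K_t,Q)$, but he cannot force a win within $n-6t$ moves.*

## 5 Proofs of the main results

The upper bounds in Corollary 3 come from the usual compactness argument.

**Lemma 5.** *A player who wins from a position on $K_\omega$ can force a win within $N$ moves for some $N$. For given $N$, it is decidable whether he can do so.*

**Proof.** Up to isomorphism, every position has finitely many moves, so the game tree can be searched to any given depth. Suppose that a player cannot force a win in any bounded number of moves. By finite branching, his opponent can always move so as to preserve this property, and therefore never loses. ∎

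### 5.1 Proof of Theorem 2

We first sketch the idea. A fixed finite set of vertices, the *hubs*, is almost completely precolored. All other vertices are *cells*. During legitimate play, the player to move is at least $t-1$ edges away from every clique. A threat to win in $t-2$ moves must therefore be answered at once, and such a threat can be made at a new cell. Usually the answer is itself a threat, so that one move by Red starts a long forced exchange. These exchanges carry out the operations of a solitaire, and the solitaire simulates $M$.

Throughout, $t$ is large in terms of $M$.

#### The solitaire

Three *batons*, numbered $0,1,2$, travel between cells along *channels*.

- Baton 0 has one *state channel* for each transition $\tau$ of $M$. We denote this channel by $\tau$ as well.
- Baton 1 has the *outward* channels $\mathrm{inc}_c$ for $c\in C\cup\{*\}$, and the *return* channel $\mathrm{ret}_1$.
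- Baton 2 has the outward channels $\mathrm{dec}_c$ for $c\in C\cup\{*\}$, and the return channel $\mathrm{ret}_2$.

Put $\tau^+=\mathrm{inc}_c$ if $\tau$ increments $c$, and $\tau^+=\mathrm{inc}_*$ if it increments nothing. Define $\tau^-$ in the same way for decrements. Baton 0 will carry the state of $M$. The other two will follow it through intermediate cells, which thereby join or leave a counter.

Every cell has *registers* $X_\gamma,Y_\gamma$ for each channel $\gamma$, registers $U_c,V_c$ for each $c\in C$, and two further registers $W,Z$. A register is blank or permanently holds 0 or 1. The expressions $R{=}0$ and $R{=}1$ are opposite *literals*. A cell may also bear some of the *stamps* $0,1,2$, and two cells may be *linked*. The stamp of a channel is the number of its baton. We say that a cell

- *listens* on $\gamma$ if $X_\gamma=1$ and $Y_\gamma$ is blank;
- *waits* on $\gamma$ if it listens on $\gamma$ and lacks the stamp of $\gamma$;
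- *offers* on $\gamma$ if $Y_\gamma=1$ and $X_\gamma$ is blank;
- *flags* $c$ if $U_c=1$ and $V_c$ is blank;
- *tests* $c$ if $V_c=1$ and $U_c$ is blank.

There are two operations. A **handover** on $\gamma$ is legal if a cell $\ell$ offers on $\gamma$, a cell $v$ waits on $\gamma$, and the two are not linked. It gives $v$ the stamp of $\gamma$, links $v$ to $\ell$, and sets $X_\gamma=0$ on $\ell$. A **write** puts a value into a blank register of one cell. It is legal if it obeys the following rules.

*Exclusions.* No cell may carry both literals of any of these pairs:

- **(E1)** $\{X_\gamma{=}1,\,Y_\gamma{=}1\}$ and $\{U_c{=}1,\,V_c{=}1\}$.
- **(E2)** $\{X_\gamma{=}1,\,X_\delta{=}1\}$ in three cases: $\gamma\ne\delta$ have the same baton; $\gamma$ is a state channel and $\delta$ is outward; or $\gamma=\mathrm{inc}_c$ and $\delta=\mathrm{dec}_d$, unless $c=d\in C$.
- **(E3)** $\{X_\sigma{=}1,\,Y_\tau{=}1\}$ if the transition $\tau$ does not start where the transition $\sigma$ ends, and $\{X_\sigma{=}1,\,Z{=}1\}$ if $\sigma$ does not end in the halting state.
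- **(E4)** $\{Y_\tau{=}1,\,Y_\gamma{=}1\}$ if $\tau$ is a transition and $\gamma$ is an outward channel other than $\tau^+,\tau^-$.

*Order pairs.* A literal in one of these pairs may be written only if the cell already carries the opposite of the other literal. Here $c\in C$.

- **(O1)** $\{Y_\gamma{=}1,\,Y_\delta{=}1\}$ if $\gamma\ne\delta$ have the same baton.
- **(O2)** $\{X_{\mathrm{inc}_c}{=}1,\,U_c{=}0\}$.
- **(O3)** $\{Y_\tau{=}1,\,V_c{=}0\}$ if $\tau$ verifies that $c$ is zero.
- **(O4)** $\{U_c{=}0,\,V_c{=}0\}$.
- **(O5)** $\{U_c{=}1,\,W{=}0\}$ and $\{V_c{=}1,\,W{=}0\}$.

*Stamp rules.*

- **(S1)** $Y_\gamma{=}1$ requires the stamp of $\gamma$.
- **(S2)** All three stamps are required for $V_c{=}1$, for $Z{=}1$, and for $Y_\gamma{=}1$ when $\gamma$ is not a return channel.
- **(S3)** $X_{\mathrm{ret}_1}{=}1$ requires stamp 0, and $X_{\mathrm{ret}_2}{=}1$ requires stamps 0 and 1. For $c\in C$, the literal $X_{\mathrm{dec}_c}{=}1$ requires stamp 1, and $V_c{=}0$ requires stamp 2.

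*Test rule.*

- **(T)** $V_c{=}1$ may not be written while any cell flags $c$.

In the initial state $I_x$, one cell $w_0$ has all three stamps and $X_{\sigma_0}=X_{\mathrm{ret}_1}=X_{\mathrm{ret}_2}=1$. Another $x$ cells have stamp 1 and
$$W=U_{c_0}=X_{\mathrm{inc}_{c_0}}=Y_{\mathrm{ret}_1}=1,\qquad X_{\mathrm{ret}_1}=0,\qquad Y_{\mathrm{inc}_c}=0\quad(c\in C\cup\{*\}).$$
Everything else is blank, and there are no links. A state is *reachable* if legal operations lead to it from $I_x$. The *holder* of a baton is initially $w_0$, and later the last cell to have received its stamp.

**Lemma 6.** *In every reachable state:*

*(a) A cell that offers on $\gamma$, or may legally write $Y_\gamma{=}1$, holds the baton of $\gamma$.*

*(b) A cell other than this holder that listens on $\gamma$, or may legally write $X_\gamma{=}1$, lacks the stamp of $\gamma$.*

*(c) Each cell waits on at most one channel. There are no two cells each of which waits on a channel offered by the other.*

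*(d) Each cell has at most six links.*

**Proof.** A cell with stamp $i$ has $X_\gamma=1$ for some channel $\gamma$ of baton $i$, and by (E2) it can write this literal for no other such channel. If the cell is not the holder, then it has $Y_\delta=1$ and $X_\delta=0$ for one channel $\delta$ of baton $i$, and $Y_{\delta'}=0$ for all the others. This follows by induction from (O1) and the definition of a handover. Together with (S1), it gives (a) and (b). A cell receives and passes each baton at most once, which gives (d).

Suppose that a cell waits on two channels. By (E2) their batons differ. If one is a state channel, the other can be neither outward, by (E2), nor a return channel, by (S3). So the batons are 1 and 2. As the cell lacks stamp 1, (S3) shows that the second channel is $\mathrm{dec}_*$. By (E2) the first is then $\mathrm{ret}_1$. This requires stamp 0, contradicting (E2).

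Finally, suppose that two cells wait on each other. Each lacks a stamp, so by (S2) both offers are on return channels. By (S3) both cells have stamp 0. But by (E1), a cell offering on a return channel obtained that baton on an outward channel. This again contradicts (E2). ∎

For $c\in C$, a *$c$-token* is a cell that has $X_{\mathrm{inc}_c}=1$ and stamp 1, but not stamp 2. By (O2), (E1) and (S3), every $c$-token flags $c$.

**Lemma 7.** *If $Z{=}1$ can be legally written in a reachable state, then $x\in H$.*

**Proof.** Fix a sequence of operations leading to this state. Call a cell *complete* once it has all three stamps. Call it a *porter* if at some time it has $X_\gamma=1$ for an outward channel $\gamma$.

A porter never gets stamp 0, by (E2). It therefore passes batons only on return channels, and receives none on them. Any other cell cannot pass a baton on a return channel, by (E1). By (S2), it passes batons only when it is complete.

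Let $w_0,\dots,w_k$ be the complete cells in order of completion. Each baton visits all of them, necessarily in this order, and visits only porters in between. Thus baton 0 goes directly from $w_j$ to $w_{j+1}$ on some channel $\tau_j$. By (E4), batons 1 and 2 leave $w_j$ on $\tau_j^+$ and $\tau_j^-$, and each reaches $w_{j+1}$ through one porter. These handovers take place between the completions of $w_j$ and $w_{j+1}$. We follow the tokens over this interval.

- If $\tau_j$ increments $c$, the porter of baton 1 becomes a $c$-token. It cannot already have stamp 2: by (E2) it could get that stamp only on $\mathrm{dec}_c$, which requires stamp 1 first.
- If $\tau_j$ decrements $c$, the porter of baton 2 has stamp 1 by (S3), and has $X_{\mathrm{inc}_c}=1$ by (E2). It was therefore a $c$-token, and it ceases to be one.
- Porters on $\mathrm{inc}_*$ and $\mathrm{dec}_*$ are never tokens, by (E2). So the tokens change in no other way.
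- If $\tau_j$ verifies that $c$ is zero, then $w_j$ writes $V_c{=}1$ during the interval, by (O3) and (S2). By (T) there is no $c$-token.

By (E3), each of $\sigma_0,\tau_0,\tau_1,\dots$ ends where the next starts. Hence $\tau_0,\tau_1,\dots$ is an initial part of the run of $M$ on $x$, with the numbers of tokens as counter values. The cell that writes $Z{=}1$ is complete, and by (E3) the transition on which it received baton 0 ends in the halting state. ∎

**Lemma 8.** *There is a sequence of legal operations from $I_x$, the* canonical run, *that ends with a write of $Z{=}1$ if $x\in H$ and is infinite otherwise. In each of its states:*

*(a) no cell listening on a channel is linked to a cell offering on it;*

*(b) at most one cell tests $c$, and while one does, no cell flags $c$.*

**Proof.** To *send* on $\gamma$ from $\ell$ to $v$ means the following. The cell $\ell$ writes $Y_\delta{=}0$ for all other channels $\delta$ of the same baton, and then writes $Y_\gamma{=}1$. The cell $v$ writes $X_\gamma{=}1$. Then the handover takes place.

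Suppose that $j$ steps of $M$ have been simulated and that $w_j$ holds all batons. If $M$ has halted, $w_j$ writes $Z{=}1$. Otherwise let $\tau$ be the enabled transition, and proceed as follows.

1. If $\tau$ verifies that $c$ is zero, $w_j$ writes $W{=}1$, $V_c{=}1$, $X_{\mathrm{inc}_c}{=}0$ and $U_c{=}0$, in this order.
2. Send on $\tau$ from $w_j$ to a new cell $w_{j+1}$.
3. Take a new cell $u$. If $\tau$ increments $c$, then $u$ writes $W{=}1$ and $U_c{=}1$. Send on $\tau^+$ from $w_j$ to $u$, and on $\mathrm{ret}_1$ from $u$ to $w_{j+1}$.
4. Let $u'$ be a $c$-token if $\tau$ decrements $c$, and a new cell otherwise. Send on $\tau^-$ from $w_j$ to $u'$, and on $\mathrm{ret}_2$ from $u'$ to $w_{j+1}$. If $\tau$ decrements $c$, then $u'$ finally writes $Y_\sigma{=}0$ for all state channels $\sigma$, followed by $V_c{=}0$.

These writes satisfy the exclusions, order pairs and stamp rules. For (E1) we use that consecutive transitions differ. Between simulated steps, the cells flagging $c$ are exactly the $c$-tokens. This gives (T) and (b).

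While $\ell$ offers on $\gamma$, only the intended receiver can be listening on $\gamma$. The two are not yet linked. This is clear except for a token in step 4. Such a token is either initial and unlinked, or linked only to $w_i$ and $w_{i+1}$, where it was created in step $i$. Since increments are followed by skips, $i+1<j$. This proves (a). ∎

#### The construction

**Definition 5.1.** A *gadget* of color $\chi$ consists of a *head* of one or two hubs and a *body* of $t-3$ disjoint triples of further hubs. Edges between different triples, and edges between head and body, have color $\chi$. Edges inside a triple have the other color.

A *unary* gadget has two head vertices, joined in color $\chi$ unless we declare this edge free. A *binary* gadget has one head vertex. Its body is divided into a *short side* of $a=\lfloor2t/5\rfloor$ triples and a *long side* of $b=t-3-a$ triples.

A *frame* of a gadget is a triangle formed by its head and one cell (unary case) or two cells (binary case). A *copy* is a frame together with one vertex from each triple. It has $t$ vertices.

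Put $m=3t$. For each register $R$ we take hubs $r_1,\dots,r_m,g_1,\dots,g_m$. On a cell $w$:

- $R=1$ is represented by coloring all $wr_i$ red and all $wg_i$ green;
- $R=0$ is represented by the opposite coloring;
- a blank register has all these edges free.

The *tags* of the two literals are the hubs $[R{=}1]=g_2$ and $[R{=}0]=r_{m-1}$. Thus the edge from $w$ to $[\lambda]$ is green if $w$ carries $\lambda$, and red if it carries the opposite literal.

We take further hubs $h_0,h_1,h_2,s,s_1,s_2,o$. Stamp $i$ on $w$ is represented by a red edge $wh_i$. A link is represented by a green edge between the two cells.

The unary gadgets are as follows. Each gets a body of new hubs.

- **(U1)** In each register, a red gadget with head $\{r_i,g_i\}$ for every $i$.
- **(U2)** In each register, a green gadget with head $\{g_i,r_j\}$ whenever $j-i\in\{1,-1,-2\}$.
- **(U3)** A green gadget with head $\{[\lambda],[\mu]\}$ for each exclusion or order pair $\{\lambda,\mu\}$. For exclusions the head edge is free. Also, a green gadget with head $\{[\lambda],h_i\}$ whenever $\lambda$ requires stamp $i$.
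- **(U4)** Green gadgets with heads $\{y,s_1\}$ and $\{y,s_2\}$ for each $y\in\{s,h_0,h_1,h_2\}$.
- **(U5)** A red gadget whose head consists of the hubs $r_4,r_5$ of $Z$, with a free head edge.

The binary gadgets take their bodies from register hubs with indices between $4$ and $m-3$.

| Type | One for each | Color | Head | Short side | Long side |
|---|---|---|---|---|---|
| **(B1)** | channel $\gamma$, of baton $i$ | red | $h_i$ | $r$-hubs of $X_\gamma$ | $r$-hubs of $Y_\gamma$ |
| **(B2)** | channel $\gamma$ | green | $g_m$ of $X_\gamma$ | $g$-hubs of $X_\gamma$ | $g$-hubs of $Y_\gamma$ |
| **(B3)** | counter $c$ | green | $g_m$ of $W$ | $g$-hubs of $U_c$ | $g$-hubs of $V_c$ |

No edge has received two prescriptions, and the bodies are pairwise disjoint. There are $O(t^2)$ hubs and $O(t)$ gadgets. Each hub lies in at most $D$ heads, where $D$ depends only on $M$.

**Lemma 9.** *The unprescribed edges between hubs can be colored so that the following holds for both colors $\chi$. Every set of at least $0.99t$ hubs with no edge of the other color lies in a single gadget of color $\chi$.*

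**Proof.** Color these edges independently and uniformly at random. Partition the hubs into *classes*, namely the bodies and the remaining single hubs. Put $q=\lceil\sqrt t\,\rceil$. We claim that, with probability tending to one:

1. If $A$ and $B$ are $q$-sets and no class meets both, then both colors occur between them.
2. If a hub $u$ lies outside a gadget of color $\chi$, then at least $t/10$ triples of that gadget are joined to $u$ entirely in the other color.

For the first claim, at most $Dq$ edges between $A$ and $B$ are head edges, and at most $4q$ join a body to its head. So at least $t/2$ of them are random. There are only $\exp(O(\sqrt t\log t))$ choices of $A$ and $B$, and a union bound applies.

For the second claim, at most $D+2$ edges from $u$ to the body are prescribed. Each unaffected triple has the required property with probability $1/8$, independently. Chernoff's inequality and a union bound apply.

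Fix a coloring with both properties, and let $K$ be a set as in the lemma. Some class contains more than $|K|-q$ vertices of $K$. Otherwise we could find $A,B\subseteq K$ violating the first property: take $A$ inside one class if some class has $q$ vertices of $K$, and group the classes greedily if none does.

This class is a body. Its gadget has color $\chi$, since $K$ has at most three vertices in a body of the other color. Hence $K$ meets at least $0.98t$ of its triples. By the second property, $K$ has no vertex outside the gadget. ∎

Fix such a coloring. For a state $I$, let $P(I)$ consist of the hub coloring and the edges representing $I$. We add a fixed set of edges from $o$ to initially blank cells, so that $P(I_x)$ has equally many edges of each color. These edges play no further role, as $o$ lies in no gadget. Put $P_x=P(I_x)$. For fixed $t$, this position is computable from $x$.

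#### Costs and threats

A set of $t$ vertices is *open* for a player if it contains no edge of his opponent. Its *cost* is its number of free edges.

Consider a binary gadget of color $\chi$. A cell is *dead* for it if the cell is joined in the other color to the head, or to all of some triple. A cell that is not dead is *short* if it has a $\chi$-edge to the short side, and *long* if it has one to the long side.

An extension of the hub coloring is *tidy for $\chi$* if:

- every cell has at most six colored edges to other cells;
- all edges from cells to bodies of unary gadgets are free;
- for each binary gadget of color $\chi$, no cell has $\chi$-edges to both sides, and at most one cell is long.

**Lemma 10.** *In a position tidy for $\chi$, let $T$ be open for $\chi$ and contain $k$ cells. Then one of the following holds:*

*(a) $T$ has cost at least $t+2k$.*

*(b) $T$ is a copy of a gadget of color $\chi$, with one short and one long cell in the binary case. Its cost is at least $t-3$ plus the number of free edges in its frame.*

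**Proof.** If $k\ge t/100$, the cells alone span at least $k(k-7)/2\ge t+2k$ free edges. Assume $k<t/100$, so that a cost of $1.1t$ suffices for (a). By Lemma 9, the hubs of $T$ lie in one gadget of color $\chi$, with at most one in each triple.

Suppose that the gadget is unary. Then $k\ge1$. If $k\ge2$, the cost is at least $k(t-k-2)>1.1t$. If $k=1$, then (b) holds.

Suppose that it is binary. Then $k\ge2$, and $T$ misses at most $k-2$ triples. Each cell has no $\chi$-edge to one of the sides, so it has at least $a-k+2\ge0.39t$ free edges to hubs of $T$. This gives (a) for $k\ge3$.

If $k=2$, then $T$ is a copy and neither cell is dead. If neither is long, the cost is at least $2b>1.1t$. If one is long and the other is not short, the cost is at least $a+t-3>1.1t$. In the remaining case each triple contributes a free edge, and (b) holds. ∎

**Definition 5.2.** A *threat* of color $\chi$ is a frame of a gadget of color $\chi$ such that:

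- its edges have color $\chi$, except for at most one free edge, called the *key*;
- for each triple, one cell of the frame has three free edges to it, and the other cell, if there is one, has three $\chi$-edges to it.

A *double threat* consists of two threats with no common key.

**Lemma 11.** *Suppose that player $A$ is to move and that every set open for $A$ has cost at least $t-1$.*

*(a) If his opponent $B$ has a threat and $A$ does not take its key, then $B$ wins.*

*(b) If $B$ has a double threat, then $B$ wins.*

*For (b), a weaker assumption suffices. Suppose that there are finitely many disjoint pairs of free edges, called* guards, *whose edges lie in no copy extending either threat. Suppose also that every set open for $A$ contains both edges of a guard, or has at least $t-1$ free edges outside the guards.*

**Proof.** Whenever $A$ takes an edge of a guard, $B$ takes the other. We disregard these exchanges.

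After the first move of $A$, player $B$ selects a threat whose key, if any, is still free, and takes that key. He then needs one of three specified edges for each triple. He treats one triple per move, always choosing an untreated triple in which $A$ owns the most specified edges. Before each such move, $A$ owns at most two specified edges in all untreated triples together, so an edge is available.

Thus $B$ completes a $K_t$ within $t-2$ moves. By then $A$ has taken at most $t-2$ edges outside the guards and owns no whole guard, so he has completed no clique. ∎

#### Legitimate play

**Definition 5.3.** The operations are played by the following sequences, in which Red starts and the players alternate.

- Write $R{=}1$ on $w$: $\;wr_1,\ wg_1,\ wr_2,\ wg_2,\ \dots,\ wr_m,\ wg_m$.
- Write $R{=}0$ on $w$: $\;wg_m,\ wr_m,\ wg_{m-1},\ wr_{m-1},\ \dots,\ wg_1,\ wr_1$.
- Hand over baton $i$ on $\gamma$ from $\ell$ to $v$: $\;vh_i,\ v\ell$, followed by the write of $X_\gamma{=}0$ on $\ell$.

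Play is *legitimate* if it consists of such sequences for legal operations.

An operation leading from $I$ to $I'$ turns $P(I)$ into $P(I')$. Note that Green's second move in a write is the edge to the tag of the literal being written.

**Observation 5.1.** In a write, legal or not, and in a legal handover, every move except the last creates a threat whose key is the next edge of the sequence. In a write, these threats come from (U1) for Red and (U2) for Green. For the first two moves of a handover they come from (B1) and (B2).

**Lemma 12.**

*(a) After each Red move of the canonical run, every set open for Green has cost at least $t-1$.*

*(b) Let $x\notin H$ and let $I$ be reachable. Then $P(I)$ is tidy for red, and every set open for Red has cost at least $t-1$. The same holds after each Green move of a legal operation from $I$, after each of Green's first two moves of any write from $I$, and after each Green move of any write to $V_c$ from $I$.*

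**Proof.** By Lemma 10, it suffices to check tidiness and to show that the frame of each open copy as in Lemma 10(b) has at least two free edges. The first two tidiness conditions follow from Lemma 6(d) and Definition 5.3.

Consider (B1) or (B2) for a channel $\gamma$, during a legal operation from a state $I$. A cell has an edge of the gadget's color to the short side only if $X_\gamma{=}1$ has been or is being written on it. The same holds for the long side and $Y_\gamma{=}1$. By (E1) no cell has both. A completed $X_\gamma{=}0$ or $Y_\gamma{=}0$ makes the cell dead. By Lemma 6, a long cell is therefore the holder in $I$, and any other cell that is short lacks the stamp in $I$. In particular, these gadgets satisfy the third tidiness condition.

(a) In (B3), a short cell flags $c$ and a long cell tests $c$, in the state before or after the current operation. By (E1) and Lemma 8(b), tidiness holds and no frame has both a short and a long cell.

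Take a frame of (B2) with short cell $v$ and long cell $\ell$. The edge from $\ell$ to the head is not green. By Lemma 8(a), neither is $v\ell$, unless Green has taken it in the current handover. In that case Red's next move has made $\ell$ dead. So an open frame has two free edges.

In (U2), whenever one edge from a cell to the head is green, the other is red by the end of Red's move. The same holds in (U3) for order pairs and stamp rules, because the writes are legal. For exclusions, the head edge is free and at most one other frame edge is green. In (U4), no edge from a cell to the head is green.

(b) After Green's move, a frame of (U1) has either two free edges or a green edge. A frame of (U5) has no red edge, since by Lemma 7 the write of $Z{=}1$ is never legal.

Take a frame of (B1) with short cell $v$ and long cell $\ell$. The edge $v\ell$ is not red. The edge $vh_i$ is red only if it was taken in the current handover, and then $v\ell$ is green. So an open frame has two free edges.

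Finally, the hubs used in the first two rounds of a write, and all hubs of $V_c$, lie in no red gadget other than those in (U1). These moves therefore do not affect the rest of the argument, even if the write is illegal. ∎

#### Red's strategy

Red plays the canonical run. By Observation 5.1 and Lemmas 11(a) and 12(a), Green must make each prescribed reply or lose.

If $x\in H$, the run reaches the write of $Z{=}1$ on some cell $w$. After taking $wr_5$, Red has a double threat from (U1) and (U5), with keys $wg_5$ and $r_4r_5$. He wins by Lemma 11(b). This strategy uses finitely many cells, so it works on every sufficiently large $K_n$ as well. This proves the first part of the theorem.

If $x\notin H$, the run is infinite, and Red never loses on $K_\omega$.

#### Green's strategy

Let $x\notin H$, and let the board be any complete graph containing $P_x$. We show that, from $P(I)$ with $I$ reachable, Green can either win or force the completion of a legal operation.

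By Lemmas 10 and 12(b), all sets open for Red have cost at least $t-1$. Those of cost exactly $t-1$, which we call *critical*, are of two kinds:

- copies of (U1) on a cell whose corresponding register is blank;
- copies of (B1) on cells $v,\ell$ for which the corresponding handover is legal.

Let $e$ be Red's next edge.

*Case 1: $e$ lies in no critical set.* Red's costs remain at least $t-1$. There are at least two cells, so Green can choose a cell $w$ such that $e$ does not join $w$ to a hub. He takes $ws$, obtains a double threat from (U4), and wins.

*Case 2: $e$ is the first edge of a write of a literal $\lambda$ on a cell $w$.* Green replies as in Definition 5.3. As long as Lemma 12(b) applies, Red must continue the sequence or lose. If the write is legal, it is completed.

Suppose that it violates an exclusion, an order pair or a stamp rule. Then Green's second move creates a threat from (U3), in addition to the one in Observation 5.1:

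- For an exclusion $\{\lambda,\mu\}$, its key is the head edge.
- For a stamp rule, its key is $wh_i$.
- For an order pair $\{\lambda,\mu\}$, its key is the edge from $w$ to $[\mu]$. This edge is free. Indeed, the opposite of $\mu$ is absent by assumption, and $\mu$ could not have been written while the register of $\lambda$ was blank.

Green thus has a double threat and wins.

Suppose instead that only (T) is violated. Then $\lambda$ is $V_c{=}1$, and some cell $u$ flags $c$. By (E1) and (O4), $U_c$ is blank on $w$. By (O5), both cells have $W=1$. Once Green has taken $wg_{m-1}$, the frame of (B3) on $u,w$ is a threat, with key $uw$ or with no key. Again he has a double threat and wins.

*Case 3: $e=vh_i$ lies in a critical copy of (B1).* This begins a legal handover. Green replies as in Definition 5.3, and Red must complete the sequence or lose.

*Case 4: $e=v\ell$ lies in a critical copy of (B1), where $v$ waits for baton $i$.* By Lemma 6(c), every critical set containing $e$ also contains $vh_i$. Green takes this edge. Red's costs are again at least $t-1$, and Green wins with a double threat from (U4).

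*Case 5: any other edge of a critical set.* The remaining free edges in critical copies of (B1) join a cell to an $r$-hub of a blank register, so they also lie in critical copies of (U1). Hence $e=wy$, where $y$ belongs to a unique gadget of type (U1), say with head $\{r_i,g_i\}$. Its register was blank on $w$, and $y\notin\{r_1,g_m\}$.

Green can therefore take $wg_i$ with $i\ge2$, or $wr_i$ with $i\le m-1$. After this move, no copy of (U1) containing $e$ is open for Red. Green also has a double threat from (U2). In the first case its keys are $wr_{i-1}$ and one of $wr_{i+1},wr_{i-2}$. In the second they are $wg_{i+1}$ and one of $wg_{i-1},wg_{i+2}$.

Since $e$ may have lowered the cost of some copies of (B1), we use guards. Take the pair $\{vh_j,v\ell\}$ for every handover, of a baton $j$ from $\ell$ to $v$, that is legal in $I$. By Lemma 6 these pairs are disjoint, and each waiting cell has at most one. They lie in no copy of (U2).

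Let $T$ be open for Red now, and apply Lemma 10 to $T$ in $P(I)$.

- If $T$ is a copy of (B1) as in Lemma 10(b), it contains a guard.
- If $T$ is a copy of (U1), it contains neither $e$ nor a guard edge, and it has at least $t-1$ free edges.
- If $T$ is a copy of (U5), it contains no guard edge, and its cost before Red's move was at least $t$.
- Otherwise its cost was at least $t+2k$, where $k$ is its number of cells. It contains at most $2k$ guard edges, so at least $t-1$ other edges are still free.

Green wins by the last part of Lemma 11.

These cases cover all moves, so Green never loses. Together with Red's strategy, this shows that the game on $K_\omega$ is a draw. On a finite board only finitely many operations are possible, and they leave the edges $ws$ free. Red must eventually play illegitimately, and then Green wins. ∎

### 5.2 Proof of Corollary 3

By Lemma 5, the positions won by either player on $K_\omega$ form a $\Sigma_1$ set, so the drawn positions form a $\Pi_1$ set. Theorem 2 reduces $H$ to Red's wins and the complement of $H$ to the draws. It also reduces $H$ to the problem on large finite boards. A computable bound on the length of a win would make $H$ decidable, by Lemma 5. ∎

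### 5.3 Proof of Theorem 4

Let $S$ be the vertex set of one red unary gadget with head $\{r,g\}$. Let $S'=\{y':y\in S\}$ be a disjoint copy with the colors exchanged. These $6t-14$ vertices are the hubs.

Choose a tournament on $S$ in which every vertex beats all members of at least $t/3$ triples. For example, order the triples cyclically, let each beat the next $\lceil t/3\rceil$, and let the head vertices beat the first $\lceil t/3\rceil$. For distinct $y,z\in S$, color $yz'$ red if $y$ beats $z$, and green otherwise. Leave the edges $yy'$ free. The resulting position $Q$ is symmetric under $y\leftrightarrow y'$.

A set of hubs with no green edge contains at most three vertices of $S'$. If it contains some $z'$, it misses all triples beaten by $z$, and so has fewer than $0.99t$ vertices. Thus every such set with at least $0.99t$ vertices lies in $S$.

Green plays as follows. As long as Red joins an untouched cell $w$ to $S$, Green takes a free edge among $wr,wg$. After each such round, every cell has at most one red edge. Consider a set open for Red with $k$ cells.

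- If $k\ge t/100$, its cost is at least $\binom k2>2t$.
- If $2\le k<t/100$, its hubs lie in $S$, and its cost is at least $k(t-k-1)>t$.
- Otherwise it is a copy of the red gadget on an untouched cell, and its cost is $t-1$.

Hence, after Red's first move of any other kind, all his costs are still at least $t-1$. From then on Green repeatedly takes $wr'$ for an untouched cell $w$. By Lemma 11(a), Red must take $wg'$ or lose. An open set for Red containing this edge contains $g'$, so it has at least $t/100$ cells, and these alone span more than $t$ free edges. Red's costs therefore stay at least $t-1$, and Green never loses on $K_\omega$.

Red can use the mirrored sequence of threats from his first move, so he does not lose either. The game on $K_\omega$ is a draw.

On a large $K_n$, Ramsey's theorem excludes a tie. Since $Q$ is symmetric and an extra edge never hurts its owner, strategy stealing excludes a win for Green. So Red wins. However, Green's strategy touches at most $j+2$ cells in its first $j$ rounds, so he can follow it for at least $n-6t$ rounds. ∎

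## 6 Further observations

Games on a given finite board can be solved by search. Theorem 2 therefore also shows that the smallest $n$ for which Red wins a position on $K_n$, when there is one, has no computable bound in the size of the position.

Our positions are precolored, and the results do not settle Beck's question about the empty board. They also do not determine the complexity of the finite game when $n$ is part of the input, which is the setting of Slany's conjecture. We have not estimated how large $t$ must be.

**Open Problem 1.** What is the smallest $t$ for which the game on $K_\omega$ is undecidable? Is it decidable for $t=4$ or $t=5$?

**Open Problem 2.** Does the game remain undecidable on symmetric positions?

**Open Problem 3.** For fixed large $t$, is $\mathrm{Achieve}(K_n,K_t,P)$ EXPSPACE-complete when $n$ is given in binary?

## 7 Concluding remarks

The race for one fixed clique on the infinite complete graph can simulate arbitrary computations. This restricts the possible approaches to Beck's question. By Theorem 4, a proof that the first player wins for all $t$ must use more than the symmetry of the empty board and Ramsey's theorem. By Theorem 2, it cannot proceed through an effective classification of all positions.
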